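\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\vd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\one}{\mathbf 1_{\Omega_\nu}}

\title{Statistical distance and minimax rates for one-dimensional\\ diffusions with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

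\begin{abstract}
We consider discretely observed one-dimensional diffusions whose speed and scale densities are only assumed to be measurable and bounded away from zero and infinity. We prove that the Hellinger distance between the transition densities of any two of them is equivalent, uniformly in the time step, to an explicit $L^2$ distance between their coefficients. This gives an oracle inequality, and reduces the minimax rate over an arbitrary class of coefficients to a computation of metric entropy. Several new rates follow. An unknown interface is located at rate $n$ when the speed density jumps there and at rate $n^{3/4}$ when it does not. An $\alpha$-H\"older volatility is estimated at rate $n^{\alpha/(2\alpha+1)}$ for every $\alpha>0$, while for a diffusivity in divergence form the rate drops to $n^{2\alpha/(2\alpha+3)}$ below $\alpha=1/2$. We also find the rate for the intensity of a distributional drift. All these rates are optimal.
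\end{abstract}

\noindent{\small\emph{Keywords}: Oscillating Brownian Motion, Skew Brownian Motion, scale function, speed measure, Hellinger distance, minimax rate, threshold estimation}

\section{Introduction}

A particle in a layered medium, or a price whose volatility switches at certain levels, is described by a diffusion with discontinuous coefficients (see the references in \cite{lp}). In dimension one, a natural setting for such models \cite{legall,lm} is the family of generators
\begin{equation}\label{gen}
\cL f=\frac1{2m}\Big(\frac{f'}{r}\Big)',
\end{equation}
where the \emph{speed density} $m$ and the \emph{scale density} $r$ are measurable and bounded away from $0$ and $\infty$. It contains Stochastic Differential Equations (SDE) with a discontinuous volatility, SDEs with local time or distributional drift, and operators in divergence form. This article asks how well the coefficients can be estimated when the process is observed at the times $i/n$, $i=0,\dots,n$.

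For discontinuous coefficients, the answer has been found one parameter at a time. A.~Lejay and P.~Pigato \cite{lp} estimate the two volatilities of the Oscillating Brownian Motion (OBM) at rate $n^{1/2}$. The parameter of the Skew Brownian Motion (SBM) is estimated at rate $n^{1/4}$ \cite{lmt,mazz,lmazz}. The threshold of the OBM is estimated at rate $n$, with a limit of Poisson type, by J.~Brutsche and A.~Rohde \cite{br}. Unknown volatilities, other sampling schemes and minimax optimality are treated in \cite{bhr}. These works concern a single interface and rest on the explicit density of the SBM. Lejay and Pigato point out that their own proof uses a compensation which they do not have for wider classes of discontinuous coefficients. On the nonparametric side, minimax rates were obtained by M.~Hoffmann \cite{hoff} and J.~Chorowski \cite{chor} for volatilities with at least one derivative.

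We treat the whole family \eqref{gen} at once. For a time step $h$, we attach to $(m,r)$ the two functions
\begin{equation}\label{A}
A_h^\pm(x)=m(x)\,r_h^\pm(x),\qquad r_h^\pm(x)=\int_0^\infty r(x\pm u\sqrt h)\,e^{-u}\vd u .
\end{equation}
For an SDE with volatility $\sigma$ one has $mr=\sigma^{-2}$, so $A_h^+$ and $A^-_h$ are inverse variances seen to the right and to the left of $x$. Our main result, Theorem~\ref{main}, states that \emph{the Hellinger distance between two transition kernels is equivalent to the $L^2$ distance between the corresponding pairs $(A_h^+,A_h^-)$}. The same is true for the square root of the Kullback--Leibler divergence. The constants depend only on the bounds on the coefficients. The two diffusions need not be regular, nor close to each other.

As far as rates are concerned, observing the diffusion is then like observing $A^\pm_{1/n}$ in a white noise of size $n^{-1/2}$ (Theorems~\ref{oracle} and~\ref{minimax}). The three rates quoted above are read from \eqref{A} by an elementary computation. So are the new rates of Corollaries~\ref{interface}--\ref{drift}. Their variety has a single cause: in \eqref{A}, the scale density is blurred over the length $\sqrt h$ of one increment, whereas the speed density is not blurred at all.

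There are two difficulties. For the upper bound, Aronson's Gaussian estimates do not suffice, because their upper and lower exponents differ and the Hellinger distance involves a division by the density. We bound the derivatives of the heat kernel by the kernel itself. The lower bound is a Lipschitz stability estimate for an inverse problem with measurable coefficients. We recover $m$ from reversibility and $r$ from the martingale property of the scale function, and we link the two by an identity on level crossings. The idea of identifying a scalar diffusion from its invariant measure and one eigenfunction is due, in the nonparametric minimax setting, to E.~Gobet, M.~Hoffmann and M.~Rei\ss{} \cite{ghr}. The passage from distances to estimators follows L.~Le~Cam \cite{lecam}, L.~Birg\'e \cite{birge}, and A.~Barron and T.~Cover \cite{bc}.

Our results concern rates. Unlike \cite{lp,mazz,br,bhr}, we do not identify limit laws, and our estimators maximize a likelihood which in general has no closed form.

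\subsection*{Content of the paper}
Section~\ref{sec:proc} describes the processes and the known estimates that we use. The results are stated in Section~\ref{sec:results}. The theorems are proved in Section~\ref{sec:proofs}, and the rates of the three examples are computed in Section~\ref{sec:ex}.

\subsection*{Notations}
We fix $\Lambda>1$ and set $\kappa=1/(100\Lambda)$. The letters $c,C$ denote positive constants which may change from line to line. In Section~\ref{sec:proc}, and in Theorem~\ref{main} and its proof, they depend only on $\Lambda$. Elsewhere they may also depend on the quantities $I,J,\nu$ defined below and, in the corollaries, on the model. They never depend on $n$ or $h$. We write $a\asymp b$ for $cb\le a\le Cb$. Objects attached to a second pair of coefficients $\tilde\theta$ carry a tilde. Integrals without bounds are over $\R$.

\section{Diffusions with measurable coefficients}\label{sec:proc}

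Let $\cC=\cC(\Lambda)$ be the set of pairs $\theta=(m,r)$ of Borel functions from $\R$ to $[1/\Lambda,\Lambda]$. The \emph{scale function} is $s(x)=\int_0^xr$, and we write $\nabla f=f'/r$. The diffusion $X$ with generator \eqref{gen} is given by $s(X_t)=B_{\tau_t}$, where $B$ is a Brownian motion with local times $L^y_u(B)$ and $\tau$ is the inverse of $u\mapsto\int L_u^{s(x)}(B)\,m(x)\vd x$ \cite{im}. Since $\Lambda^{-2}t\le\tau_t\le\Lambda^2t$, the process $s(X)$ is a martingale. For a constant $a>0$, the pairs $(m,r)$ and $(am,r/a)$ give the same process and the same $A_h^\pm$. We call them \emph{equivalent}.

The SDE $\mathrm dX_t=\sigma(X_t)\vd W_t$ corresponds to $\theta=(\sigma^{-2},1)$, and the operator $\frac12(af')'$ to $\theta=(1,1/a)$. For $h>0$, the process $X_{ht}/\sqrt h$ has coefficients $\theta(\sqrt h\,\cdot)\in\cC$. We refer to this as \emph{scaling}.

The semigroup $P_t$ is self-adjoint on $L^2(m\vd x)$. Its density is $p_t(x,y)=q_t(x,y)m(y)$, with $q$ continuous and symmetric in $(x,y)$. In the variable $\int_0^xm$, the operator \eqref{gen} is in divergence form and uniformly elliptic. Aronson's estimates \cite{aronson} therefore give
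\begin{equation}\label{aronson}
\frac1{C\sqrt t}\,e^{-C(x-y)^2/t}\le q_t(x,y)\le\frac C{\sqrt t}\,e^{-(x-y)^2/(Ct)} .
\end{equation}
Moser's Harnack inequality \cite{moser} gives $q_u(x,y)\le e^{Ct/u}q_t(x,y)$ for $0<u\le t$. Using \eqref{aronson} instead when $u/t$ is small, we get
\begin{equation}\label{harnack}
q_u(x,y)\le C\sqrt{t/u}\;q_t(x,y),\qquad 0<u\le t.
\end{equation}

Let $\PR_\theta$ be the law of $X$ started at $0$. The occupation density of $X$ on $[0,1]$ is $\ell(x)=m(x)L^{s(x)}_{\tau_1}(B)$. The coefficients can be estimated only where the path goes. We fix a compact interval $I$ with nonempty interior, and a compact interval $J$ containing $I$ in its interior. As in \cite{hoff,chor}, we measure the risk on the event
\[
\Omega_\nu=\{\ell\ge\nu\text{ a.e. on }J\},\qquad\nu>0 .
\]
If $J\subset[-a,a]$, then for all $\theta\in\cC$,
\[
\PR_\theta(\Omega_\nu)\ge\varpi:=\PR\Big(\min_{|y|\le\Lambda a}L^y_{\Lambda^{-2}}(B)\ge\Lambda\nu\Big).
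\]
Brownian local time is continuous, and positive in the interior of the range. Hence $\varpi>0$ for $\nu$ small, which we assume from now on. Moreover, $\varpi$ is arbitrarily close to $1$ when $a$ and $\nu$ are small.

\section{Main results}\label{sec:results}

\subsection{The distance between two diffusions}

For $\theta,\tilde\theta\in\cC$ and $h>0$, we set
\begin{gather*}
H_h(x)^2=\int\big(\sqrt{p_h(x,y)}-\sqrt{\tilde p_h(x,y)}\big)^2\vd y,\qquad
K_h(x)=\int p_h(x,y)\log\frac{p_h(x,y)}{\tilde p_h(x,y)}\vd y,\\
D_h(x)^2=\big(A_h^+(x)-\tilde A_h^+(x)\big)^2+\big(A_h^-(x)-\tilde A_h^-(x)\big)^2 .
\end{gather*}

\begin{theorem}\label{main}
There are constants $c,C>0$, depending only on $\Lambda$, with the following property. For all $\theta,\tilde\theta\in\cC$, all $h>0$ and every weight $w:\R\to(0,\infty)$ such that $\log w$ is $(\kappa/\sqrt h)$-Lipschitz,
\begin{equation}\label{eq:main}
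c\int D_h^2\,w\;\le\;\int H_h^2\,w\;\le\;\int K_h\,w\;\le\;C\int D_h^2\,w .
\end{equation}
\end{theorem}

\begin{remark}
The weight $w(x)=e^{-\kappa|x-x_0|/\sqrt h}$ is allowed. Thus the equivalence holds around each point, at the scale of a single increment.
\end{remark}

\subsection{Estimators and minimax rates}

We observe $X_i:=X_{i/n}$, $i=0,\dots,n$, under $\PR_\theta$. With $w_n(x)=\exp(-\kappa\sqrt n\operatorname{dist}(x,I))$, we define two pseudo-distances and a weighted log-likelihood by
\begin{gather*}
d_n(\theta,\tilde\theta)^2=\int D_{1/n}^2\,w_n,\qquad
\bar d_n(\theta,\tilde\theta)^2=\int D_{1/n}(x)^2e^{-\kappa|x|}\vd x,\\
\Gamma_n(\theta)=\sum_{i=0}^{n-1}w_n(X_i)\log p^\theta_{1/n}(X_i,X_{i+1}).
\end{gather*}
The weight $w_n$ is the indicator of $I$, smoothed over a length of order $n^{-1/2}$.

\begin{theorem}\label{oracle}
Let $(\theta_k)$ be a finite or countable family in $\cC$, and let $\pi_k>0$ satisfy $\sum_k\pi_k\le1$. Let $\hat\theta$ be a member of the family which maximizes $\Gamma_n(\theta_k)+4\log\pi_k$. Then, for every $\theta\in\cC$ and every $n\ge1$,
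\[
\E_\theta\big[d_n(\hat\theta,\theta)^2\one\big]\le C\inf_k\Big(d_n(\theta_k,\theta)^2+\frac{1+\log(1/\pi_k)}n\Big).
\]
\end{theorem}

Now let $\Theta$ be any nonempty subset of $\cC$, possibly depending on $n$. Let $M_n(\delta)$ be the supremum of the cardinalities of the subsets of $\Theta$ whose mutual $d_n$-distances all lie in $(\delta,4\delta]$. The \emph{critical radius} and the \emph{minimax risk} are
\begin{gather*}
\delta_n(a)=n^{-1/2}\vee\sup\{\delta>0:\log M_n(\delta)\ge an\delta^2\},\\
\mathcal R_n(\Theta)=\inf_{\hat\theta}\sup_{\theta\in\Theta}\E_\theta\big[d_n(\hat\theta,\theta)^2\one\big],
\end{gather*}
where $\sup\emptyset=0$ and the infimum is over all estimators.

\begin{theorem}\label{minimax}
\textup{(i)} There are constants $a_1,C>0$ such that, for every $\Theta\subset\cC$ and $n\ge1$,
\[
\mathcal R_n(\Theta)\le C\,\delta_n(a_1)^2 .
\]
This bound is achieved by maximizing $\Gamma_n$ over a finite subset of $\Theta$.

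\textup{(ii)} Assume that $\bar d_n\le C_\Theta\, d_n$ on $\Theta$. There are constants $c,a_2>0$, depending on $\Theta$ only through $C_\Theta$, such that
\[
\mathcal R_n(\Theta)+n^{-1}\ge c\,\delta_n(a_2)^2 .
\]
\end{theorem}

\begin{remark}
The two bounds differ only by constants and by a constant factor in the sample size. They are also the bounds that the same argument gives in the Gaussian model $\mathrm dY^\pm=A^\pm_{1/n}\vd x+(nw_n)^{-1/2}\vd W^\pm$, whose Kullback--Leibler divergence is $nd_n^2/2$.
\end{remark}

\begin{remark}\label{rem:local}
The assumption in (ii) prevents the observations outside $I$ from revealing the coefficients inside $I$. It holds if all elements of $\Theta$ are equivalent on each of the two half-lines which form $\R\setminus I$. Indeed, by \eqref{A}, on each half-line $D_{1/n}(x)$ is then a constant multiple of $m(x)e^{-\sqrt n\operatorname{dist}(x,I)}$. Hence $\int D_{1/n}^2\asymp d_n^2$, and $\bar d_n\le Cd_n$.
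\end{remark}

\begin{remark}
Theorem~\ref{oracle} gives adaptive estimators. For example, take $r=1$ and let $m_k$ run through the step functions with jumps in $J\cap n^{-1}\mathbb Z$ and values in $[1/\Lambda,\Lambda]\cap n^{-1}\mathbb Z$. For $n\ge2$, give the weight $n^{-C(l+1)}$ to those with $l$ jumps. If $\sigma$ is a step function with $l$ jumps, the risk is at most $C(l+1)(\log n)/n$. Here the number, the positions and the sizes of the jumps are unknown, and the jumps may be arbitrarily close to each other.
\end{remark}

\begin{remark}
By scaling, both theorems apply to $n$ equally spaced observations on any interval $[0,T]$, with $I$ and $J$ dilated by $\sqrt T$. The horizon $T$ may depend on $n$.
\end{remark}

\subsection{Interfaces, rough media and singular drifts}

We first consider the oscillating and skew process
\[
\mathrm dX_t=\big(\sigma_-\mathbf 1(X_t<\rho)+\sigma_+\mathbf 1(X_t\ge\rho)\big)\vd W_t+\beta\vd L_t^\rho(X),
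\]
where $L^\rho(X)$ is the symmetric local time. To the right ($+$) and to the left ($-$) of $\rho$, its coefficients are $m=(1\pm\beta)/\sigma_\pm^2$ and $r=1/(1\pm\beta)$. The jump of $m$ is
\[
\mathsf j=\frac{1+\beta}{\sigma_+^2}-\frac{1-\beta}{\sigma_-^2}.
\]

\begin{corollary}\label{interface}
Let $(\sigma_-,\sigma_+,\beta,\rho)$ be unknown in a compact subset $\cK$ of $(0,\infty)^2\times(-1,1)\times\operatorname{int}I$ on which $(\sigma_+-\sigma_-,\beta)\ne(0,0)$. There is an estimator such that
\[
n^{1/2}|\hat\sigma_\pm-\sigma_\pm|,\qquad n^{1/4}|\hat\beta-\beta|,\qquad(n\mathsf j^2+n^{3/4})\,|\hat\rho-\rho|
\]
are bounded in probability on $\Omega_\nu$, uniformly over $\cK$.

These rates are optimal. Fix an interior point of $\cK$ and one of the four coordinates, with rate $v_n$. For $n$ large and any estimator, there is a parameter, obtained by moving this coordinate by at most $1/v_n$, under which the following event has probability at least $\varpi/2$: $\Omega_\nu$ holds and the error on this coordinate is at least $c/v_n$.
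\end{corollary}

\begin{remark}
For $\beta=0$ known, these are the rates of \cite{lp,br,bhr}. For $\rho$ known, the rate of $\hat\beta$ is that of \cite{mazz,lmazz}. The corollary shows in addition that the skew point of an SBM is located at rate $n$. The case $\mathsf j=0$ is that of the operator $\frac12(\sigma^2f')'$, that is, of Fick's law in a medium with two layers. There the interface can be located only at rate $n^{3/4}$.
\end{remark}

For $\alpha>0$, let $\mathcal F_\alpha$ be the set of functions $f:\R\to[1/\Lambda,\Lambda]$ with H\"older norm $\|f\|_{C^\alpha}\le\Lambda$. Let $\mathcal F_{BV}$ be the set of those with total variation at most $\Lambda$.

\begin{corollary}\label{holder}
As $n\to\infty$, the minimax value of $\E\big[\|\hat f-f\|^2_{L^2(I)}\one\big]$ has the following exact order.

\textup{(i)} For $\mathrm dX_t=\sigma(X_t)\vd W_t$ and $f=\sigma^{-2}$, it is $n^{-2\alpha/(2\alpha+1)}$ over $\mathcal F_\alpha$ for every $\alpha>0$, and $n^{-2/3}$ over $\mathcal F_{BV}$.

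\textup{(ii)} For the operator $\frac12\partial_x(a\,\partial_x)$ and $f=1/a$ in $\mathcal F_\alpha$, it is
\[
n^{-2\alpha/(2\alpha+1)}\ \text{ if }\alpha\ge\tfrac12,\qquad n^{-4\alpha/(2\alpha+3)}\ \text{ if }0<\alpha<\tfrac12 .
\]
\end{corollary}

\begin{remark}
When $\alpha<1/2$, the estimator in (i) resolves details of width $n^{-1/(2\alpha+1)}$, which is much smaller than one increment. It can do so because the observations accumulate where $\sigma$ is small. In divergence form this effect is absent.
\end{remark}

Finally, let $V$ be a bounded Borel function which is constant on each half-line of $\R\setminus I$. Its derivative $b=V'$ is a compactly supported distribution, with Fourier transform $\hat b$. The pair $(e^{2\vartheta V},e^{-2\vartheta V})$ gives a meaning to $\mathrm dX_t=\vartheta\,b(X_t)\vd t+\mathrm dW_t$.

\begin{corollary}\label{drift}
For $V$ known and $\vartheta\in[-1,1]$ unknown,
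\[
\inf_{\hat\vartheta}\sup_\vartheta\E_\vartheta\big[(\hat\vartheta-\vartheta)^2\one\big]\asymp\frac1{1+\mathcal I_n},\qquad
\mathcal I_n=\int\frac{|\hat b(\xi)|^2}{1+\xi^2/n}\vd\xi .
\]
In particular, this risk tends to $0$ if and only if $b\notin L^2(\R)$.
\end{corollary}

For $b=\delta_0$ we have $\mathcal I_n=\pi\sqrt n$, which gives again the rate $n^{1/4}$ of the SBM.

\section{Proofs of the main theorems}\label{sec:proofs}

By scaling, it is enough to prove Theorem~\ref{main} for $h=1$. In Sections~\ref{sec:up} and~\ref{sec:low} we take $h=1$ and drop the index $h$.

\subsection{Relative bounds on the heat kernel}

We set $N_t(x,y)=1+(x-y)^2/t$. The operator $\nabla$ acts on the second variable of $q$. The map $t\mapsto q_t(x,\cdot)$ is smooth on $(0,\infty)$ with values in the domain of $\cL$. Hence $\partial_t$ and $\nabla$ commute on $q$, and $\nabla\partial_t^jq$ is absolutely continuous in $y$, with
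\begin{equation}\label{heat}
(\nabla\partial_t^jq)'=2m\,\partial_t^{j+1}q .
\end{equation}

\begin{lemma}\label{relative}
For $j\in\{0,1\}$, $t>0$ and $x,y\in\R$,
\[
|\partial_t^jq_t(x,y)|+\sqrt t\,|\partial_t^j\nabla q_t(x,y)|\le C\,t^{-j}N_t(x,y)^3\,q_t(x,y).
\]
\end{lemma}

\begin{proof}
By scaling we take $t=1$. We write $N=N_1(x,y)$ and $q=q_1(x,y)$.

The formula $q_\zeta(x,y)=\langle P_{\zeta-1/4}\,q_{1/8}(x,\cdot),q_{1/8}(y,\cdot)\rangle_{L^2(m)}$ extends the kernel holomorphically to $\operatorname{Re}\zeta>1/4$. This extension is bounded by $C$, by \eqref{aronson}. On $[3/4,1]$, it therefore differs by at most $C2^{-k}$ from its Taylor polynomial $T$ of degree $k$ at $\zeta=1$. By the lower bound in \eqref{aronson}, we may choose $2\le k\le CN$ such that $2^{-k}\le q$. With \eqref{harnack}, we get $|T|\le Cq$ on $[3/4,1]$. Markov's inequality for polynomials states that $\sup|T'|\le8k^2\sup|T|$ on this interval. Applying it twice, we obtain at $t=1$
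\begin{equation}\label{time}
|\partial_tq|\le CN^2q,\qquad|\partial_t^2q|\le CN^4q .
\end{equation}

The function $v=\nabla q_1(x,\cdot)/q_1(x,\cdot)$ is continuous. By \eqref{heat} and \eqref{time},
\[
v'=2m\,\frac{\partial_tq}{q}-rv^2\le CN^2-\frac{v^2}\Lambda\quad\text{a.e. on }[y-1,y+1].
\]
Choose $C_1>2\Lambda$ so large that $v'\le-v^2/(2\Lambda)$ wherever $|v|\ge C_1N$ on this interval. If $v(y)>C_1N$, then $v$ blows up to the left of $y$, within a distance $2\Lambda/(C_1N)<1$. If $v(y)<-C_1N$, it blows up to the right. Both are impossible, so $|\nabla q|\le C_1Nq$.

It follows that $q_1(x,\cdot)\le Cq$ on $[y,y+1/N]$. On this interval, \eqref{heat} and \eqref{time} show that $f=\partial_tq_1(x,\cdot)$ satisfies $|f|\le CN^2q$ and $|(\nabla f)'|\le CN^4q$. By the first bound, $|\nabla f|\le CN^3q$ at some point of the interval. By the second, the same holds at $y$.
\end{proof}

\subsection{From the coefficients to the transition density}\label{sec:up}

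We fix $x$ and set $\mu=\tilde m-m$ and $\vs(z)=\int_x^z(\tilde r-r)$.

\begin{lemma}\label{perturb}
There is a function $\mathsf k\ge0$, depending only on $\Lambda$, such that $\int\mathsf k(z)e^{|z|}\vd z<\infty$ and
\[
K(x)\le\int\big(\mu(x+z)^2+\vs(x+z)^2\big)\,\mathsf k(z)\vd z .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a formula for $\tilde q-q$.} Let $y\ne x$ and $\lambda>0$. Set $g=\int_0^\infty e^{-\lambda t}q_t(x,\cdot)\vd t$ and $\tilde g=\int_0^\infty e^{-\lambda t}\tilde q_t(y,\cdot)\vd t$. These Green functions and their derivatives decay exponentially, and
\[
(\nabla g)'=2\lambda mg-2\delta_x,\qquad(\tilde\nabla\tilde g)'=2\lambda\tilde m\tilde g-2\delta_y .
\]
We test the first equation against $\tilde g$ and the second against $g$, and subtract. We then integrate by parts, using $\vs(x)=0$. This gives
\begin{align*}
\tilde g(x)-g(y)&=-\lambda\int\mu g\tilde g+\frac12\int\vs'\,\nabla g\,\tilde\nabla\tilde g\\
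&=\vs(y)\nabla g(y)-\lambda\int\Big(\mu g\tilde g+\vs\,\big(mg\,\tilde\nabla\tilde g+\tilde m\tilde g\,\nabla g\big)\Big).
\end{align*}
The last integral is the Laplace transform of
\[
F(t)=t\int_0^1\!\!\int\Psi\big(tu,t(1-u),z\big)\vd z\vd u,
\]
where, writing $q_a=q_a(x,z)$ and $\tilde q_b=\tilde q_b(y,z)$,
\[
\Psi(a,b,z)=\mu(z)\,q_a\tilde q_b+\vs(z)\big(m(z)\,q_a\tilde\nabla\tilde q_b+\tilde m(z)\,\tilde q_b\nabla q_a\big).
\]
By Lemma~\ref{relative},
\[
|\Psi|+|a\partial_a\Psi|+|b\partial_b\Psi|\le C\big(|\mu|+|\vs|(a^{-1/2}+b^{-1/2})\big)N_a(x,z)^3N_b(y,z)^3\,q_a\tilde q_b .
\]
Together with \eqref{aronson} and $|\vs(z)|\le C|z-x|$, this bound justifies the use of Fubini's theorem above. It also shows that $F$ is $C^1$ on $(0,\infty)$, and that $F'(t)$ is the integral in $(z,u)$ of $\Psi+a\partial_a\Psi+b\partial_b\Psi$ at $(a,b)=(tu,t(1-u))$. We divide the identity by $\lambda$, invert the Laplace transform and differentiate in $t$:
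\begin{equation}\label{duhamel}
\tilde q_t(x,y)-q_t(x,y)=\vs(y)\nabla q_t(x,y)-F'(t).
\end{equation}
Set $\phi=|\mu|+|\vs|$ and $Q_t=N_t^3q_t$. At $t=1$ we obtain
\begin{equation}\label{diffq}
|\tilde q_1-q_1|(x,y)\le C\phi(y)Q_1(x,y)+C\int_0^1\!\!\int\phi(z)\,Q_u(x,z)\,\tilde Q_{1-u}(z,y)\,\frac{\mathrm dz\vd u}{\sqrt{u(1-u)}} .
\end{equation}

\emph{Step 2: interpolation.} For $\tau\in[0,1]$, let $q^\tau$ be the kernel of $\theta+\tau(\tilde\theta-\theta)\in\cC$. Step 1 applies to $q^\tau$ and $q^{\tau'}$, with $\mu$ and $\vs$ multiplied by $\tau'-\tau$. By \eqref{duhamel}, $q_t^\tau$ is Lipschitz in $\tau$ at each time $t$ and each pair of distinct points. We divide \eqref{diffq} by $|\tau'-\tau|$ and let $\tau'\to\tau$, using dominated convergence. For a.e.\ $\tau$, this bounds $|\partial_\tau q_1^\tau(x,y)|$ by the right-hand side of \eqref{diffq} with every kernel equal to $q^\tau$.

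The Chapman--Kolmogorov equation gives $\int q_u^\tau(x,z)q^\tau_{1-u}(z,y)\vd z\le\Lambda q_1^\tau(x,y)$. By the Cauchy--Schwarz inequality,
\[
\frac{(\partial_\tau q_1^\tau)^2}{q_1^\tau}(x,y)\le C\phi(y)^2(N_1^6q^\tau_1)(x,y)
+C\int_0^1\!\!\int\phi(z)^2(N_u^6q_u^\tau)(x,z)\,(N_{1-u}^6q_{1-u}^\tau)(z,y)\frac{\mathrm dz\vd u}{\sqrt{u(1-u)}} .
\]
We multiply by $N_1(x,y)$, which is at most $2N_u(x,z)N_{1-u}(z,y)$, and integrate in $y$ with the help of \eqref{aronson}. Note that
\[
(\sqrt{\tilde p}-\sqrt p)^2\le C(\sqrt{\tilde q_1}-\sqrt{q_1})^2+C\mu(y)^2q_1\le C\int_0^1\frac{(\partial_\tau q_1^\tau)^2}{q_1^\tau}\vd\tau+C\mu(y)^2q_1 .
\]
We obtain
\begin{equation}\label{whell}
\int(\sqrt{\tilde p}-\sqrt p)^2N_1(x,y)\vd y\le C\int\phi(x+z)^2\Big(\int_0^1\frac{e^{-z^2/(Cu)}}{u\sqrt{1-u}}\vd u\Big)\vd z .
\end{equation}
The function of $z$ in brackets is integrable against $e^{|z|}$.

\emph{Step 3.} For $a,b>0$ we have $a\log(a/b)-a+b\le C(1+\log^+(a/b))(\sqrt a-\sqrt b)^2$. Moreover, $\log^+(p/\tilde p)\le CN_1$ by \eqref{aronson}. So $K(x)$ is at most $C$ times the left-hand side of \eqref{whell}.
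\end{proof}

The next lemma inverts the map $(m,r)\mapsto(A^+,A^-)$ around $x$.

\begin{lemma}\label{invert}
We can replace $\tilde\theta$ by an equivalent pair in $\cC(\Lambda^3)$, depending on $x$, in such a way that for all $z\in\R$,
\[
|\mu(x+z)|+|\vs(x+z)|\le C(1+z^2)\Big(D(x)+D(x+z)+\int_0^1D(x+vz)\vd v\Big).
\]
\end{lemma}

\begin{proof}
We have $(r^+)'=r^+-r$ and $(r^-)'=r-r^-$. With $R=r^++r^-$ and $S=(A^+-A^-)/(A^++A^-)$, it follows that
\[
(\log R)'=S,\qquad m=(A^++A^-)/R,\qquad2r=R-(RS)' .
\]
We choose the equivalent pair for which $\tilde R(x)=R(x)$. Since $|\tilde S-S|\le CD$, the first identity gives $|\tilde R-R|(x+z)\le C|\int_x^{x+z}D|$. The second identity then gives the bound on $\mu$. The third gives
\[
2\vs(x+z)=\int_x^{x+z}(\tilde R-R)-\big[\tilde R\tilde S-RS\big]_x^{x+z},
\]
and the bound on $\vs$ follows.
\end{proof}

\subsection{From the transition density to the coefficients}\label{sec:low}

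We fix $x_0\in\R$. In this section $w_0(x)=e^{-2\kappa|x-x_0|}$, $\|\cdot\|$ is the norm of $L^2(w_0\vd x)$, and $\eta=\|H\|$. We use repeatedly that $\|f(\cdot+u)\|\le e^{\kappa|u|}\|f\|$, and that for any function $f$,
\begin{equation}\label{cs}
\Big|\int(p-\tilde p)(x,y)f(y)\vd y\Big|\le H(x)\Big(2\int(p+\tilde p)(x,y)f(y)^2\vd y\Big)^{1/2}.
\end{equation}
We show in turn that $\tilde m$ is locally close to a multiple of $m$, that the increments of $\tilde s$ are locally close to a multiple of those of $s$, and that the product of the two factors is close to $1$.

\begin{lemma}\label{speed}
The function $\chi=\tilde m/m$ satisfies $\|\chi(\cdot+u)-\chi\|\le C\eta(1+|u|)e^{\kappa|u|}$ for all $u\in\R$.
\end{lemma}

\begin{proof}
Since $q$ and $\tilde q$ are symmetric,
\[
\chi(y)-\chi(x)=\frac{q_1(x,y)}{\tilde q_1(x,y)}\Big(\frac{\tilde p(x,y)}{p(x,y)}-\frac{\tilde p(y,x)}{p(y,x)}\Big).
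\]
For $|x-y|\le1$, all these kernels lie in $[c,C]$. Hence
\[
|\chi(y)-\chi(x)|\le C|\sqrt p-\sqrt{\tilde p}|(x,y)+C|\sqrt p-\sqrt{\tilde p}|(y,x).
\]
Thus $\omega(u)=\|\chi(\cdot+u)-\chi\|$ satisfies $\int_{-1}^1\omega^2\le C\eta^2$. Besides, $\omega(u)\le\omega(v)+e^{\kappa|v|}\omega(u-v)$. Averaging over $|v|\le1/2$ gives $\omega(u)\le C\eta$ for $|u|\le1/2$. Iterating the same inequality gives the general case.
\end{proof}

\begin{lemma}\label{scale}
There is a function $\gamma$ such that
\[
E_u(z):=\tilde s(z+u)-\tilde s(z)-\gamma(z)\big(s(z+u)-s(z)\big)
\]
satisfies $\|E_u\|\le C\eta(1+u^2)e^{\kappa|u|}$ for all $u\in\R$.
\end{lemma}

\begin{proof}
The martingale property gives $\tilde P_1\tilde s=\tilde s$. Applying \eqref{cs} to $f=\tilde s-\tilde s(x)$, we get
\begin{equation}\label{harm}
\|\tilde s-P_1\tilde s\|\le C\eta .
\end{equation}
We now replace $P_1$ by a resolvent in this estimate.

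The complex Hilbert space $\cH=L^2(w_0m\vd x)$ contains $\tilde s$. Consider the form $\mathfrak a(f,g)=\frac12\int\nabla f\,(w_0\bar g)'$ on $\{f\in\cH:f'\in\cH\}$. If $\|f\|_\cH=1$ and $\mathcal E=\frac12\int|f'|^2w_0/r$, then
\[
|\mathfrak a(f,f)-\mathcal E|\le\kappa\int|f'||f|\frac{w_0}r\le\kappa\Lambda\sqrt{2\mathcal E}\le\frac{1+\mathcal E}{100}.
\]
So $\mathfrak a$ is closed and sectorial, and its numerical range lies in $\Sigma=-\frac14+\{|\arg\lambda|\le\frac\pi8\}$. The associated operator $\cA$ has its spectrum in $\Sigma$, and $\|(\lambda-\cA)^{-1}\|_{\cH\to\cH}\le1/\operatorname{dist}(\lambda,\Sigma)$ outside $\Sigma$ \cite[Chapters V and VI]{kato}. It acts as $\cA f=-(\nabla f)'/(2m)$. If $g$ is in the domain of $\mathfrak a$, then $w_0g\in H^1(\R)$. Hence $(\lambda+\cA)^{-1}$ and $(\lambda-\cL)^{-1}$ agree on $L^2(m)$ for $\lambda\ge1$, and so do the semigroups. As $L^2(m)$ is dense in $\cH$ and $P_1$ is bounded on $\cH$ by \eqref{aronson}, we have $e^{-\cA}=P_1$ on $\cH$.

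The function
\[
\Phi(\lambda)=\frac\lambda{(1+\lambda)(1-e^{-\lambda})}
\]
has poles only at $-1$ and at $2\pi ik$, $k\ne0$. It is thus holomorphic near the sector $\Sigma'=-\frac12+\{|\arg\lambda|\le\frac\pi4\}$, where $|\Phi(\lambda)-1|\le C/(1+|\lambda|)$. On $\partial\Sigma'$, the resolvent has norm at most $C/(1+|\lambda|)$. The Dunford integral of $\Phi-1$ along $\partial\Sigma'$ therefore converges in norm, and $\|\Phi(\cA)\|_{\cH\to\cH}\le C$. By multiplicativity of this calculus \cite[Chapter 2]{haase},
\[
\cA(1+\cA)^{-1}=\Phi(\cA)(1-P_1).
\]
Set $U=(1+\cA)^{-1}\tilde s$ and $G=\tilde s-U=\cA U$. By \eqref{harm}, $\|G\|\le C\eta$.

We take $\gamma=\nabla U$, so that $\gamma'=-2mG$. Since $\tilde s=U+G$ and $U'=\gamma r$,
\[
E_u(z)=G(z+u)-G(z)-2\int_0^ur(z+v)\int_0^v(mG)(z+v')\vd v'\vd v .
\]
Minkowski's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{flux}
We have $\|1-\chi\gamma\|\le C\eta$.
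\end{lemma}

\begin{proof}
We first show that for every $\theta\in\cC$ and every level $z$,
\begin{equation}\label{cross}
\iint_{x<z<y}m(x)\,p(x,y)\big(s(y)-s(x)\big)\vd x\vd y=\frac12 .
\end{equation}
Let $f=\max(s-s(z),0)$. Tanaka's formula for the martingale $s(X)$ gives $P_1f(x)-f(x)=\frac12\int_0^1q_t(x,z)\vd t$. Hence $\int(P_1f-f)\,m=1/2$. On the other hand, as $P_1s=s$,
\[
P_1f(x)-f(x)=\begin{cases}\int_z^\infty p(x,y)(s(y)-s(z))\vd y&\text{if }x<z,\\[1mm]
\int_{-\infty}^zp(x,y)(s(z)-s(y))\vd y&\text{if }x>z.\end{cases}
\]
We integrate against $m$ and exchange $x$ and $y$ in the second part. Since $m(x)p(x,y)$ is symmetric, this proves \eqref{cross}.

We now write \eqref{cross} for $\tilde\theta$ and make three substitutions in turn. We replace $\tilde p$ by $p$, and bound the error by \eqref{cs}. We replace $\tilde m(x)=\chi(x)m(x)$ by $\chi(z)m(x)$. Finally, we replace $\tilde s(y)-\tilde s(x)$ by $\gamma(z)(s(y)-s(x))$, which differs from it by $E_{y-z}(z)-E_{x-z}(z)$. By \eqref{cross} for $\theta$, the resulting integral equals $\chi(z)\gamma(z)/2$. On the domain of integration, $(y-x)^2\ge(y-z)^2+(x-z)^2$. So \eqref{aronson} bounds the three errors as follows:
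\[
|1-\chi(z)\gamma(z)|\le C\int\Big(H(z+u)+|\chi(z+u)-\chi(z)|+|E_u(z)|\Big)e^{-u^2/C}\vd u .
\]
The result follows from Minkowski's inequality and Lemmas~\ref{speed} and~\ref{scale}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The middle inequality in \eqref{eq:main} is the classical bound $H^2\le K$.

For the last inequality, note that $K$ and $D$ do not change when $\tilde\theta$ is replaced by an equivalent pair. Lemma~\ref{invert} and Lemma~\ref{perturb}, applied in $\cC(\Lambda^3)$, give for every $x$
\[
K(x)\le C\int(1+z^2)^2\Big(D(x)^2+D(x+z)^2+\int_0^1D(x+vz)^2\vd v\Big)\mathsf k(z)\vd z .
\]
It remains to integrate against $w$ and to use $w(x)\le e^{\kappa|z|}w(x+vz)$.

For the first inequality, an integration by parts gives
\begin{equation}\label{parts}
r^\pm(z)=\pm\int_0^\infty\big(s(z\pm u)-s(z)\big)e^{-u}\vd u .
\end{equation}
Hence $\tilde r^\pm-\gamma r^\pm=\pm\int_0^\infty E_{\pm u}\,e^{-u}\vd u$, which has norm at most $C\eta$ by Lemma~\ref{scale}. Since
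\[
\tilde A^\pm-A^\pm=\tilde m\,(\tilde r^\pm-\gamma r^\pm)+(\chi\gamma-1)\,A^\pm,
\]
Lemma~\ref{flux} yields
\[
\int D(x)^2e^{-2\kappa|x-x_0|}\vd x\le C\int H(x)^2e^{-2\kappa|x-x_0|}\vd x\quad\text{for all }x_0\in\R .
\]
We multiply by $w(x_0)$ and integrate in $x_0$. As $\int w(x_0)e^{-2\kappa|x-x_0|}\vd x_0\asymp w(x)$, the theorem is proved.\qed

\subsection{The likelihood of the observations}

From now on, $h=1/n$. Both weights $w_n$ and $e^{-\kappa|x|}$ are allowed in Theorem~\ref{main}, and
\begin{equation}\label{tail}
\int_{\R\setminus J}w_n\le\frac Cn .
\end{equation}

\begin{lemma}\label{lik}
There is a constant $c_0>0$ such that, for all $\theta,\tilde\theta\in\cC$, with $d=d_n(\theta,\tilde\theta)$ and $Y=\Gamma_n(\tilde\theta)-\Gamma_n(\theta)$,
\begin{gather}
\E_\theta\big[e^{Y/4}\one\big]\le Ce^{-c_0nd^2},\label{expo}\\
\E_\theta\big[\max(-Y,0)\big]\le C(1+nd^2).\label{bias}
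\end{gather}
Moreover, the Kullback--Leibler divergence between the laws of $(X_0,\dots,X_n)$ under $\theta$ and $\tilde\theta$ is at most $C(1+n\bar d_n(\theta,\tilde\theta)^2)$.
\end{lemma}

\begin{proof}
Let $g=w_nH_h^2$, which takes values in $[0,2]$, and let $T=\sum_{i=0}^{n-1}g(X_i)$. Since $w_n\le1$, Jensen's inequality gives
\[
\int\Big(\frac{\tilde p_h(x,y)}{p_h(x,y)}\Big)^{w_n(x)/2}p_h(x,y)\vd y\le\Big(1-\frac{H_h(x)^2}2\Big)^{w_n(x)}\le e^{-g(x)/2}.
\]
By successive conditioning,
\begin{equation}\label{super}
\E_\theta\, e^{(Y+T)/2}\le1 .
\end{equation}

We compare $T$ with its continuous counterpart. Let $Z_i\in[0,2]$ be the average of $g$ along the path over the time interval $[(i-1)/n,i/n]$. Then $Z=\sum_{i=1}^nZ_i$ equals $n\int g\ell$. Write $\E_{i-1}$ for the conditional expectation given the path up to time $(i-1)/n$. By \eqref{harnack}, $\E_{i-1}Z_i\le C\,\E_{i-1}g(X_i)$. For $a,b\in[0,1]$ we have $e^{a-b}\le1+2a-b/2$. For $c_1>0$ small enough, it follows that $\E_{i-1}e^{c_1Z_i-g(X_i)/2}\le1$. Hence $\E_\theta\,e^{c_1Z-T/2}\le e$. With \eqref{super} and the Cauchy--Schwarz inequality,
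\[
\E_\theta\,e^{Y/4+c_1Z/2}\le\sqrt e .
\]
On $\Omega_\nu$, Theorem~\ref{main} and \eqref{tail} give $Z\ge n\nu\int_Jg\ge cnd^2-C$. This proves \eqref{expo}.

By \eqref{aronson}, $K_h(0)\le C$ and $\sum_{i=1}^{n-1}p_{i/n}(0,x)\le Cne^{-\kappa|x|}$. For any function $v$ with values in $[0,1]$, we thus have
\[
\sum_{i=0}^{n-1}\E_\theta\big[(vK_h)(X_i)\big]\le C+Cn\int v(x)K_h(x)e^{-\kappa|x|}\vd x .
\]
For $v=1$, the left-hand side is the divergence between the two laws, and Theorem~\ref{main} gives the last claim. For $v=w_n$, it equals $\E_\theta[-Y]$, which is therefore at most $C(1+nd^2)$. Finally, $\E_\theta\max(Y,0)\le2\E_\theta e^{Y/2}\le2$ by \eqref{super}. This proves \eqref{bias}.
\end{proof}

\begin{lemma}\label{fano}
There is a constant $C_*$ with the following property. Let $\theta_1,\dots,\theta_M\in\cC$ have mutual $\bar d_n$-distances at most $\delta$, with $\log M\ge C_*(1+n\delta^2)$. Suppose that their mutual distances for some pseudo-distance $\varrho$ are at least $2t$. Then, for every estimator $\hat\theta$,
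\[
\max_k\PR_{\theta_k}\big(\{\varrho(\hat\theta,\theta_k)\ge t\}\cap\Omega_\nu\big)\ge\varpi/2 .
\]
\end{lemma}

\begin{proof}
By Fano's inequality \cite[Chapter 2]{tsy} and Lemma~\ref{lik}, the test which selects a point $\varrho$-closest to $\hat\theta$ fails under some $\theta_k$ with probability at least $1-(C(1+n\delta^2)+\log2)/\log M$. For $C_*$ large, this is at least $1-\varpi/2$. We conclude with $\PR_{\theta_k}(\Omega_\nu)\ge\varpi$.
\end{proof}

\subsection{Proof of Theorems \ref{oracle} and \ref{minimax}}

\begin{proof}[Proof of Theorem \ref{oracle}]
The maximum exists because $\Gamma_n$ is bounded above and $\sum\pi_k\le1$. By \eqref{expo}, the variable
\[
\Xi=\one\sum_k\pi_k\exp\Big(\frac{\Gamma_n(\theta_k)-\Gamma_n(\theta)}4+c_0n\,d_n(\theta_k,\theta)^2\Big)
\]
has expectation at most $C$. We keep only the term of $\hat\theta$, take logarithms, and use the definition of $\hat\theta$ together with $\log\Xi\le\Xi$. On $\Omega_\nu$, for every $k$,
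\[
c_0n\,d_n(\hat\theta,\theta)^2\le\Xi+\tfrac14\max\big(\Gamma_n(\theta)-\Gamma_n(\theta_k),0\big)+\log(1/\pi_k).
\]
The result follows from \eqref{bias}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimax}]
(i) Let $a_1=3c_0/16$ and $\delta=2\delta_n(a_1)$. Then $\log M_n(\delta')\le a_1n\delta'^2$ for all $\delta'\ge\delta$. Let $\mathcal N$ be a maximal subset of $\Theta$ with mutual distances greater than $2\delta$.

A ball of $\Theta$ of radius $2\delta'$ is covered by $M_n(\delta')$ balls of radius $\delta'$, and a ball of radius $\delta$ contains at most one point of $\mathcal N$. Hence the number of points of $\mathcal N$ within distance $2^k\delta$ of a given $\theta\in\Theta$ is at most
\[
\prod_{i=0}^{k-1}M_n(2^i\delta)\le\exp(c_0n4^k\delta^2/16).
\]
Since $d_n$ is bounded, $\mathcal N$ is finite. Since $n\delta^2\ge1$, a summation over dyadic shells gives
\[
\sum_{\theta'\in\mathcal N}e^{-c_0nd_n(\theta',\theta)^2/2}\le1+\sum_{k\ge1}e^{-c_0n4^k\delta^2/16}\le C .
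\]
By \eqref{expo}, the variable
\[
\Xi=\one\sum_{\theta'\in\mathcal N}\exp\Big(\frac{\Gamma_n(\theta')-\Gamma_n(\theta)}4+\frac{c_0n}2d_n(\theta',\theta)^2\Big)
\]
therefore has expectation at most $C$. Let $\hat\theta$ maximize $\Gamma_n$ on $\mathcal N$, and let $\theta_*\in\mathcal N$ be within $2\delta$ of $\theta$. On $\Omega_\nu$,
\[
\tfrac12c_0n\,d_n(\hat\theta,\theta)^2\le\Xi+\tfrac14\max\big(\Gamma_n(\theta)-\Gamma_n(\theta_*),0\big),
\]
and \eqref{bias} bounds the risk by $C\delta^2$.

(ii) Let $a_2=C_*(1+16C_\Theta^2)$. There is nothing to prove if $\delta_n(a_2)=n^{-1/2}$. Otherwise, there is $\delta\ge n^{-1/2}\vee(\delta_n(a_2)/2)$ with $\log M_n(\delta)\ge a_2n\delta^2$. The corresponding points have mutual $\bar d_n$-distances at most $4C_\Theta\delta$. Lemma~\ref{fano} with $\varrho=d_n$ and $t=\delta/2$ gives $\mathcal R_n(\Theta)\ge\varpi\delta^2/8$.
\end{proof}

\section{Computation of the rates}\label{sec:ex}

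We write $\ve=n^{-1/2}$ and drop the index $h=1/n$. For Corollaries~\ref{interface} and~\ref{drift}, $\Lambda$ is chosen so large that the model is contained in $\cC$.

\subsection{Proof of Corollary \ref{interface}: an unknown interface}

Set $a_\pm=\sigma_\pm^{-2}$ and $\lambda=(1-\beta)/(1+\beta)$. By \eqref{A},
\[
(A^+,A^-)(x)=\begin{cases}
a_+\big(1,\ 1+(\lambda^{-1}-1)e^{-(x-\rho)/\ve}\big)&\text{if }x>\rho,\\
a_-\big(1+(\lambda-1)e^{-(\rho-x)/\ve},\ 1\big)&\text{if }x<\rho .
\end{cases}
\]
Take two parameters in $\cK$ and set $\Delta=|\tilde\rho-\rho|$. With $\sigma=(\sigma_-,\sigma_+)$, we claim that
\begin{equation}\label{dint}
\begin{aligned}
&d_n^2\asymp\bar d_n^2\asymp|\tilde\sigma-\sigma|^2+\ve(\tilde\beta-\beta)^2+\mathsf j^2\Delta+\Delta^2/\ve&&\text{if }\Delta\le\ve,\\
&d_n^2\ge c\,\ve&&\text{if }\Delta>\ve .
\end{aligned}
\end{equation}
We only use that both weights are at most $1$, are bounded below on $I$ and have bounded integrals. By reflection we may assume that $\rho\le\tilde\rho$. Let $\tau=1-e^{-\Delta/\ve}$.

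For $x>\tilde\rho$, the two values of $A^-/A^+$ differ by $ue^{-(x-\tilde\rho)/\ve}$. For $x<\rho$, the two values of $A^+/A^-$ differ by $ve^{-(\rho-x)/\ve}$. Here
\[
\begin{pmatrix}\lambda\tilde\lambda\,u\\ v\end{pmatrix}
=\begin{pmatrix}1&\tilde\lambda\\ \tau-1&1\end{pmatrix}
\begin{pmatrix}\tilde\lambda-\lambda\\(\lambda-1)\tau\end{pmatrix}.
\]
This matrix is bounded and its determinant is at least $1$. The contribution of $\R\setminus[\rho,\tilde\rho]$ to $d_n^2$ and to $\bar d_n^2$ is thus of exact order
\[
\mathcal O=|\tilde\sigma-\sigma|^2+\ve(\tilde\beta-\beta)^2+\ve\beta^2\tau^2 .
\]

We turn to the interval $[\rho,\tilde\rho]$. If $\Delta\le\ve$, then on this interval
\[
(A^+-\tilde A^+,A^--\tilde A^-)=(a_+-\lambda a_-)(1,\lambda^{-1})+O\big(|\tilde\sigma-\sigma|+|\tilde\beta-\beta|+|\beta|\tau\big),
\]
and $a_+-\lambda a_-=\mathsf j/(1+\beta)$. The remainder has squared $L^2$ norm at most $C\mathcal O$. Hence $d_n^2\asymp\bar d_n^2\asymp\mathcal O+\mathsf j^2\Delta$. Since $\tau\asymp\Delta/\ve$, $\Delta^2/\ve\le\Delta$ and $\mathsf j^2+\beta^2\ge c$ on $\cK$, this is the first line of \eqref{dint}. If $\Delta>\ve$, then on the same interval $A^\pm-\tilde A^\pm$ equals $a_+-a_-$ up to a remainder of squared $L^2$ norm at most $C(|\tilde\sigma-\sigma|^2+\ve\beta^2+\ve\tilde\beta^2)\le C\mathcal O$. Hence $d_n^2\ge c\ve(\beta^2+(a_+-a_-)^2)\ge c\ve$, and \eqref{dint} is proved.

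We now bound $M_n(\delta)$. Suppose that $\delta\le c_1\sqrt\ve$, with $c_1$ so small that $d_n\le4\delta$ forces $\Delta\le\ve$. Consider a set with mutual distances in $(\delta,4\delta]$, and let $\mathsf j_0$ be the jump at one of its points. By \eqref{dint}, the set lies in a box with sides
\[
C\delta,\quad C\delta,\quad C\delta/\sqrt\ve,\quad C\min(\ve,\ \delta^2/\mathsf j_0^2,\ \delta\sqrt\ve),
\]
and all its points satisfy $\mathsf j^2\le2\mathsf j_0^2+C\delta^2/\ve$. Cut each side into $k$ equal parts. Two points of the set in the same cell have $d_n^2\le C\delta^2/k$, which is impossible if $k$ is a large constant. So $M_n(\delta)\le C$. If $\delta>c_1\sqrt\ve$ and $n$ is large, a partition of $\cK$ into cells of side $1/n$ gives $\log M_n(\delta)\le C\log n$, whereas $n\delta^2\ge c_1^2\sqrt n$.

Therefore $\delta_n(a_1)\le Cn^{-1/2}$. Theorem~\ref{minimax} gives an estimator with values in $\cK$ such that $\E[d_n^2\one]\le C/n$. Markov's inequality and \eqref{dint} give the stated rates.

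For the lower bound, let the chosen coordinate take $M$ equally spaced values in an interval of length $1/v_n$. By \eqref{dint}, $n\bar d_n^2\le C$ between these points, with $C$ independent of $M$. Lemma~\ref{fano} applies when $M$ is a large constant.\qed

\subsection{Proof of Corollary \ref{holder}: rough coefficients}

We set $b=n^{-1/(2\alpha+1)}$, except in case (ii) with $\alpha<1/2$, where we set $b=n^{-2/(2\alpha+3)}$. The claim is that the risk over $\mathcal F_\alpha$ has order $b^{2\alpha}$.

\emph{Upper bounds.} In $L^2(J)$, the $\delta$-entropy of a ball of $C^\alpha$ is at most $C\delta^{-1/\alpha}$. That of $\mathcal F_{BV}$, whose elements are differences of bounded monotone functions, is at most $C/\delta$ \cite[Theorems 2.7.1 and 2.7.5]{vw}. By \eqref{tail}, the set $\R\setminus J$ contributes at most $C/n$ to $d_n^2$.

In case (i), $A^\pm=f$. So $\delta_n(a_1)\le Cb^\alpha$ for $\mathcal F_\alpha$, and $\delta_n(a_1)\le Cn^{-1/3}$ for $\mathcal F_{BV}$. Theorem~\ref{minimax} gives the result.

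In case (ii), $m=1$, $r=f$ and $A^\pm=r^\pm$. Let $g$ be the difference of two elements of $\mathcal F_\alpha$, and let $g^+$ be the difference of their functions $A^+$. Then $g=g^+-\ve(g^+)'$. Let $\varphi$ be a smooth kernel supported in $[-1,1]$, with integral $1$ and vanishing moments of orders $1,\dots,\lfloor\alpha\rfloor$. With $\varphi_t=t^{-1}\varphi(\cdot/t)$, we have
\[
|g-\varphi_t*g|\le Ct^\alpha,\qquad\varphi_t*g=(\varphi_t-\ve\varphi_t')*g^+ .
\]
As $w_n\ge e^{-\kappa}$ within distance $\ve$ of $I$, Young's inequality gives
\begin{equation}\label{interp}
\|g\|_{L^2(I)}\le C\,\frac\ve t\,d_n+Ct^\alpha,\qquad0<t\le\ve .
\end{equation}
If $\alpha\ge1/2$, we use that the functions $A^\pm$ are bounded in $C^\alpha$, so that $\delta_n(a_1)\le Cb^\alpha$. We apply Theorem~\ref{minimax} and \eqref{interp} with $t=\ve\le b$.

If $\alpha<1/2$, we use that $\ve(A^\pm)'=\pm(A^\pm-f)$. The functions $\ve A^\pm$ are thus bounded in $C^{\alpha+1}$, and $\log M_n(\delta)\le C(\ve\delta)^{-1/(\alpha+1)}$ for $\delta\ge C\ve$. This gives $\delta_n(a_1)\le Cb^{\alpha+1}/\ve$. We apply Theorem~\ref{minimax} and \eqref{interp} with $t=b\le\ve$.

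\emph{Lower bounds.} Let $\psi\ne0$ be smooth, supported in $[0,1]$, with integral $0$. Take $\lfloor|I|/b\rfloor$ non-overlapping intervals $[x_k,x_k+b]$ in $I$, and set
\[
f_\omega(x)=1+c_1b^\alpha\sum_k\omega_k\,\psi\Big(\frac{x-x_k}b\Big),\qquad\omega_k\in\{0,1\}.
\]
For $c_1$ small, these functions belong to $\mathcal F_\alpha$, and also to $\mathcal F_{BV}$ when $\alpha=1$. By the Varshamov--Gilbert bound \cite[Lemma 2.9]{tsy}, for $n$ large at least $e^{c/b}$ of them have mutual $L^2(I)$-distances at least $cc_1b^\alpha$.

For any two of them, $D\le Cc_1b^\alpha$ everywhere. In case (ii), their scale functions differ by at most $Cc_1b^{\alpha+1}$, because $\int\psi=0$. So \eqref{parts} and scaling also give $D\le Cc_1b^{\alpha+1}/\ve$. With our choices of $b$, we obtain $n\bar d_n^2\le Cc_1^2/b$ in all cases. Lemma~\ref{fano} applies for $c_1$ small and $n$ large.\qed

\subsection{Proof of Corollary \ref{drift}: a distributional drift}

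By Plancherel's formula,
\[
\mathcal V:=\iint\big(V(x+\ve z)-V(x)\big)^2e^{-|z|}\vd z\vd x=\frac{2\,\mathcal I_n}{\pi n}.
\]
Here $A^\pm(x)=\int_0^\infty e^{2\vartheta(V(x)-V(x\pm\ve u))}e^{-u}\vd u$, so that $\int D^2\le C(\tilde\vartheta-\vartheta)^2\mathcal V$.

Conversely, $\log(\tilde m/m)=2(\tilde\vartheta-\vartheta)V$, and the increments of this function do not change when $\tilde\theta$ is replaced by an equivalent pair. Lemma~\ref{invert}, rescaled and applied at $z$ and at $0$, gives
\[
|\tilde\vartheta-\vartheta|\,|V(x+\ve z)-V(x)|\le C(1+z^2)\Big(D(x)+D(x+\ve z)+\int_0^1D(x+\ve vz)\vd v\Big).
\]
Hence $(\tilde\vartheta-\vartheta)^2\mathcal V\le C\int D^2$. With Remark~\ref{rem:local}, we obtain
\[
n\,d_n^2\asymp\mathcal I_n(\tilde\vartheta-\vartheta)^2,\qquad\bar d_n\le Cd_n .
\]
Thus $M_n(\delta)\le C$ for all $\delta$, and Theorem~\ref{minimax} bounds the risk by $\min(4,C/\mathcal I_n)$. For the lower bound, we apply Lemma~\ref{fano} to a large constant number of equally spaced values of $\vartheta$ in $[0,(1+\mathcal I_n)^{-1/2}]$. Finally, $\mathcal I_n$ increases to $\int|\hat b|^2$, which is infinite exactly when $b\notin L^2(\R)$.\qed

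\end{document}
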